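\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\QN}{QN}
\newcommand{\rest}{{\restriction}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Mat}{\mathbb M}
\newcommand{\tM}{\widetilde M}
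\newcommand{\eps}{\varepsilon}

\begin{document}
\parindent 0pt
\parskip 3pt

\title[Factors without regular subalgebras]{The super black box and II$_1$ factors without nontrivial regular subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that there is a II$_1$ factor which is not a cocycle crossed product by any infinite group, and in which every regular von Neumann subalgebra is finite dimensional or is the relative commutant of a finite dimensional one. We also determine its quasi-regular subalgebras, and show that it embeds into no tracial algebra with a Cartan subalgebra.

The factor is not separable. It can be chosen to contain any given II$_1$ factor, or to be hyperfinite. The construction is directed by a form of Shelah's super black box (middle diamond).
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}

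\S0 \quad Introduction, pg.~\pageref{s0}.
\begin{enumerate}
\item[] [The problem, its history, and the main theorems, which are deduced here from the later claims.]
\end{enumerate}

\S1 \quad Super black box: from $\cf(2^\mu)$ to a tree of words, pg.~\pageref{s1}.
\begin{enumerate}
\item[] [We guess colours and clubs together on $\cf(2^\mu)$ (Claim \ref{base}), and move the guessing to larger cardinals in the form needed later (Claim \ref{up}).]
\end{enumerate}

\S2 \quad Building the factor, pg.~\pageref{s2}.
\begin{enumerate}
\item[] [Successor stages add a commuting conjugate of what was built so far. Limit stages add the infinite products which the box asks for (Claim \ref{build}).]
\end{enumerate}

\S3 \quad Excluding infinite index, pg.~\pageref{s3}.
\begin{enumerate}
\item[] [The guessed products make approximation by a dense subalgebra uniform (Claim \ref{uniform}). We apply this to crossed products, Cartan subalgebras and quasi-regular subalgebras (Claims \ref{commuting}, \ref{diffuse}).]
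\end{enumerate}

\S4 \quad Excluding finite index, pg.~\pageref{s4}.
\begin{enumerate}
\item[] [Since the box makes at most one guess at each ordinal of cofinality $\kappa$, bimodules of finite dimension are trivial (Claim \ref{bimod}). This completes the classification (Conclusion \ref{classify}).]
\end{enumerate}

\section{Introduction}\label{s0}

Most familiar II$_1$ factors are assembled from a subalgebra and unitaries which normalize it. This is so for group factors, group measure space factors, tensor products and, more generally, cocycle crossed products $B\rtimes_{\sigma,c}G$. A subalgebra whose normalizer generates the whole factor is called \emph{regular}. Some decompositions are always present. For each $n$, a II$_1$ factor can be written as $\Mat_n\otimes L$. Both tensor factors are regular, and the whole is a crossed product of $\mathbb C^n\otimes L$ by $\mathbb Z/n\mathbb Z$. Must there be decompositions of any other kind?

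Particular kinds have been ruled out one at a time. Connes \cite{Co} found a II$_1$ factor which is not a group factor, and Ioana \cite{Io} found factors which are not twisted group factors. The first factors without Cartan subalgebras, and the first prime factors, were the nonseparable ones of Popa \cite{Po83}. Separable examples came later, from Voiculescu \cite{Vo} and Ge \cite{Ge}. Vaes \cite{Va} constructed factors with only trivial subfactors of finite index.

The closest earlier work is by Fern\'andez Quero, Ioana and Tan \cite{FIT}, who construct II$_1$ factors without nontrivial crossed product decompositions. They leave open whether any II$_1$ factor has no \emph{cocycle} crossed product decomposition with an infinite group. They conjecture that a separable one exists, and also raise the existence of a separable factor whose regular subalgebras all have finite dimension or finite index. We settle both existence problems for general II$_1$ factors, and we exclude the nontrivial cases of finite index as well.

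\begin{theorem}\label{main}
Every II$_1$ factor $M_0$ is contained in a II$_1$ factor $M$ such that:
\begin{enumerate}
\item[(a)] $M$ is not isomorphic to $B\rtimes_{\sigma,c}G$ for any trace preserving cocycle action of an infinite discrete group $G$ on a tracial von Neumann algebra $B$,
\item[(b)] every regular subalgebra of $M$ is finite dimensional, or equals $Q'\cap M$ for a finite dimensional subalgebra $Q$,
\item[(c)] every quasi-regular subalgebra of $M$ is atomic, or equals $Q'\cap M$ for an atomic subalgebra $Q$,
\item[(d)] if $M_0$ is hyperfinite, then so is $M$.
\end{enumerate}
\end{theorem}

There is no restriction on the sizes of $B$ and $G$. The obstruction survives in larger algebras too.

\begin{theorem}\label{main2}
The factor $M$ of Theorem \ref{main} has no unital embedding into a twisted group von Neumann algebra, or into a tracial von Neumann algebra with a Cartan subalgebra.
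\end{theorem}

For embeddings of ultraproducts into group von Neumann algebras see Ma \cite{Ma}. In Theorem \ref{main2} the factor can be hyperfinite.

Our factors are far from separable. The proof gives density character $(2^\rho)^{++}$ for any $\rho\ge 2^{\beth_\omega}+|M_0|$, and it does not decide the separable conjectures of \cite{FIT}. In the hyperfinite case nonseparability is of course necessary.

The main tool is Shelah's super black box \cite{Sh775}. It predicts in ZFC the colours which an unknown function takes on a ladder, using a single guess at each relevant ordinal. Here a colour names a self-adjoint unitary, and a guess tells us to adjoin the infinite product of commuting copies of the named unitaries. The two halves of the proof make opposite demands. In \S3 we need enough products to defeat every decomposition of infinite index. In \S4 we need so few that a homomorphism cannot exchange one product for another. The black box meets both demands.

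The proofs in \S1 are those of \cite[Claims 1.10, 2.2, 2.4]{Sh775}, with club guessing and a coding added. We include them because the combined statement is not in that paper. The other borrowed ideas are these. Farah and Hirshberg \cite{FH} used $\diamondsuit_{\aleph_1}$ to destroy predicted automorphisms along a chain of hyperfinite factors, and \S4 follows that plan. Dugas and G\"obel \cite{DG} used a black box similarly for locally finite groups. Recovering a sequence from one infinite product by words of bounded length is a device from the study of strongly bounded groups \cite{Be,CF}. Lower bounds on the largest Fourier coefficient were used by Ioana, Popa and Vaes \cite{IPV}. The relation $\prec$ and the convexity argument for it are due to Popa \cite{Po06}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $\rho\ge 2^{\beth_\omega}+|M_0|$ and $\nu=(2^\rho)^+$. Take a box from Claim \ref{up}, and build $M$ by Claim \ref{build}. Clause (d) is part of that claim. Clauses (b) and (c) are Conclusion \ref{classify}. Clause (a) and Theorem \ref{main2} are Conclusion \ref{crossed}.
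\end{proof}

\begin{definition}
1) A \emph{tracial} von Neumann algebra comes with a faithful normal tracial state $\tau$. Subalgebras are unital von Neumann subalgebras unless we say otherwise. A \emph{matrix subalgebra} is one isomorphic to some $\Mat_n=\Mat_n(\mathbb C)$. A \emph{symmetry} is a self-adjoint unitary.

2) A II$_1$ factor is \emph{hyperfinite} if every finite subset can be approximated arbitrarily well in $\|\cdot\|_2$ from a finite dimensional subalgebra.

3) For $P\subseteq\cM$, let $\QN(P)$ be the $*$-algebra of those $x\in\cM$ for which there are $x_1,\dots,x_k\in\cM$ with $Px\subseteq\sum x_iP$ and $xP\subseteq\sum Px_i$. We call $P$ \emph{quasi-regular} if $\QN(P)$ is weakly dense. Regular subalgebras are quasi-regular.

4) For $M,P\subseteq\cM$ we write $M\prec P$ if $M'\cap\langle\cM,e_P\rangle$ contains a nonzero projection of finite trace.
\end{definition}

\begin{notation}\label{basic}
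Let $\hat x$ be $x$ viewed in $L^2(\cM)$, and $J$ the canonical conjugation. Let $E_P$ be the trace preserving conditional expectation and $e_P$ the projection onto $L^2(P)$. The basic construction $\langle\cM,e_P\rangle=(JPJ)'$ has a semifinite trace with $\Tr(xe_Py)=\tau(xy)$. For a projection $d$ in it, $\Tr(d)$ is the dimension of the right $P$-module $dL^2(\cM)$, and
\[
\|d\hat x\|^2=\Tr(d\,xe_Px^*),\qquad \Tr(xe_Px^*\,ye_Py^*)=\|E_P(x^*y)\|_2^2 .
\]
As an $\cM$-bimodule, $L^2(\langle\cM,e_P\rangle,\Tr)$ is $L^2(\cM)\otimes_PL^2(\cM)$. A nonzero right $P$-module of finite dimension becomes nonzero and finitely generated after cutting by a suitable central projection of $P$. See \cite{AP} for these standard facts.

For a set $E$ of ordinals, $\acc(E)$ is the set of its limit points. ``Limit ordinal'' excludes $0$.
\end{notation}

\section{Super black box: from $\cf(2^\mu)$ to a tree of words}\label{s1}

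We quote four theorems of ZFC.

\begin{fact}\label{quote}
1) {\rm(\cite{Sh460})} Let $\chi\ge\beth_\omega$. For all sufficiently large regular $\kappa<\beth_\omega$ there is $\mathscr P\subseteq[\chi]^\kappa$ of size $\chi$ such that each member of $[\chi]^\kappa$ is a union of fewer than $\kappa$ members of $\mathscr P$.

2) {\rm(\cite[\S1]{Sh420})} Let $\kappa,\Lambda$ be regular with $\kappa^+<\Lambda$. There are a stationary $S\subseteq\Lambda$ and sets $a_\alpha\subseteq\alpha$, for $\alpha<\Lambda$, such that $\beta\in a_\alpha$ implies $a_\beta=a_\alpha\cap\beta$, and $a_\delta$ is cofinal in $\delta$ of order type $\kappa$ for $\delta\in S$.

3) {\rm(\cite{EK})} If $\mu^\theta=\mu$, there are $\mu$ functions from $2^\mu$ to $\mu$ such that every partial function from $2^\mu$ to $\mu$ of size $\le\theta$ is extended by one of them.

4) {\rm(\cite[\S4]{Sh351})} Let $\nu$ be regular uncountable. The set of limit ordinals below $\nu^+$ of cofinality $<\nu$ is a union of $\nu$ sets $W$, each carrying a sequence $\langle D_\gamma:\gamma\in W\rangle$ as follows. The set $D_\gamma$ is a club of $\gamma$ of order type $<\nu$, and $D_\gamma\cap\beta=D_{\gamma'}\cap\beta$ whenever $\beta<\gamma,\gamma'$ is a limit point of both.
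\end{fact}

\begin{notation}\label{cards}
1) Let $\mu=2^{\beth_\omega}$ and $\Lambda=\cf(2^\mu)$, so $\Lambda>\mu$. Since $\Lambda$ is uncountable, a single regular uncountable $\kappa<\beth_\omega$ satisfies Fact \ref{quote}(1) with $\chi=|\alpha|$ for cofinally many $\alpha<2^\mu$. Fix such a $\kappa$. Then:
\begin{enumerate}
\item[$(*)$] if $|X|<2^\mu$, there is $\mathscr P\subseteq[X]^\kappa$ with $|\mathscr P|<2^\mu$ such that each member of $[X]^\kappa$ includes a member of $\mathscr P$.
\end{enumerate}

2) We say $E$ \emph{separates} a set $C$ of ordinals if $E\cap(\alpha,\alpha']\ne\emptyset$ for all $\alpha<\alpha'$ in $C$. If $E$ is closed and $C$ has limit order type, this gives $\sup C\in E$.
\end{notation}

\begin{claim}\label{base}
There are a set $S\subseteq\Lambda$, sets $C_\alpha\subseteq\alpha$ for $\alpha<\Lambda$, and functions $g_\delta:C_\delta\to\kappa^+$ for $\delta\in S$, such that:
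\begin{enumerate}
\item[(a)] for $\delta\in S$, the set $C_\delta$ is cofinal in $\delta$ of order type $\kappa$, and $C_\alpha=C_\delta\cap\alpha$ for $\alpha\in C_\delta$,
\item[(b)] for every club $E$ of $\Lambda$ and every $g:\Lambda\to\kappa^+$, there is $\delta\in S$ such that $g_\delta\subseteq g$ and $E$ separates $C_\delta$.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Stage A}: The ladders.

Take $S$ and $a_\alpha$ from Fact \ref{quote}(2), and let $I_\alpha=[\sup\{\beta+1:\beta\in a_\alpha\},\alpha]$. For $\delta\in S$ the intervals $I_\alpha$, $\alpha\in a_\delta$, partition $\delta$. For a club $E$ put $a^E_\alpha=\{\beta\in a_\alpha:I_\beta\cap E\ne\emptyset\}$. There is a club $E^*$ such that for every club $E\subseteq E^*$, some $\delta\in S\cap\acc(E)$ has $a^E_\delta=a^{E^*}_\delta$.

[Why? Otherwise choose decreasing clubs $E_j$, $j<\kappa^+$, with $a_\delta^{E_{j+1}}\subsetneq a_\delta^{E_j}$ for all $\delta\in S\cap\acc(E_{j+1})$. Any $\delta\in S\cap\acc(\bigcap_jE_j)$ then contradicts $|a_\delta|=\kappa$.]

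Replace $S$ by $S\cap\acc(E^*)$ and let $C_\alpha=a_\alpha^{E^*}$. Then (a) holds, and every club separates $C_\delta$ for some $\delta\in S$.

\underline{Stage B}: The candidates.

Let $\Theta={}^\kappa(\kappa^+)$. Using the increasing enumeration of $C_\delta$, we identify $\Theta$ with the set of functions from $C_\delta$ to $\kappa^+$. We have $\mu^{|\Theta|}=\mu$. So Fact \ref{quote}(3) gives $\varphi_i:2^\mu\to\Theta$, for $i<\mu$, such that each partial function from $2^\mu$ to $\Theta$ of size $\le|\Theta|$ is extended by some $\varphi_i$. For $\varrho:\mu\to\Theta$ let
\[
\Sol(\varrho)=\{r<2^\mu:\varphi_i(r)\ne\varrho(i)\text{ for all }i<\mu\}.
\]
No $\varphi_i$ maps $\Sol(\varrho)$ onto $\Theta$, so $|\Sol(\varrho)|<|\Theta|$.

Let $Z={}^\mu(\kappa^+)$. There are $2^\mu$ partial functions of size $<\kappa$ from $\Lambda$ to $Z$. Write the set of them as an increasing union $\bigcup_{\delta<\Lambda}X_\delta$ with $|X_\delta|<2^\mu$. For $\delta\in S$ let
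\[
\mathscr P_\delta=\{G:C_\delta\to Z\ :\ G\rest\alpha\in X_\delta\text{ for all }\alpha\in C_\delta\}.
\]
Any $\kappa$ of the restrictions $G\rest\alpha$ determine $G$. So $|\mathscr P_\delta|<2^\mu$ by \ref{cards}$(*)$.

For $G\in\mathscr P_\delta$ and $i<\mu$, let $\varrho_G(i)\in\Theta$ be the function $\alpha\mapsto G(\alpha)(i)$. By counting we can choose
\[
r_\delta\in 2^\mu\setminus\bigcup\{\Sol(\varrho_G):G\in\mathscr P_\delta\}.
\]
The $i$-th candidate for $\langle g_\delta:\delta\in S\rangle$ is $\langle\varphi_i(r_\delta):\delta\in S\rangle$.

\underline{Stage C}: Some candidate satisfies (b).

Suppose that for each $i<\mu$ the $i$-th candidate fails for a club $E_i$ and a function $g^i$. Define $G^*:\Lambda\to Z$ by $G^*(\alpha)=\langle g^i(\alpha):i<\mu\rangle$. Let $E'$ be the club of those $\delta$ such that $G^*\rest C_\alpha\in X_\delta$ whenever $\alpha<\delta$ and $|C_\alpha|<\kappa$.

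Choose $\delta\in S$ such that the club $E'\cap\bigcap_{i<\mu}E_i$ separates $C_\delta$. Then $\delta\in E'$, so $G=G^*\rest C_\delta$ belongs to $\mathscr P_\delta$. As $r_\delta\notin\Sol(\varrho_G)$, for some $i$ we have $\varphi_i(r_\delta)=\varrho_G(i)=g^i\rest C_\delta$. This contradicts the choice of $E_i$ and $g^i$.
\end{proof}

\begin{definition}\label{box}
Let $\lambda>\kappa^+$ be regular.

1) A \emph{word} is a function $p$ whose domain is a subset of $\lambda$ of order type $\le\kappa$, with ordinal values $p(\alpha)<\alpha$. It is \emph{full} if the order type is $\kappa$. Let $\ell(p)=\sup\{\alpha+1:\alpha\in\dom p\}$.

2) A \emph{box} on $\lambda$ is a set $T$ of words, closed under initial segments, such that:
\begin{enumerate}
\item[(a)] if $p,q\in T$ and $\alpha\in\dom p\cap\dom q$, then $p\rest\alpha=q\rest\alpha$,
\item[(b)] if $\cf(\delta)=\kappa$, then $T_\delta=\{p\in T:\ell(p)=\delta\}$ has at most one member,
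\item[(c)] for every club $E$ of $\lambda$ and every $f:\lambda\to\lambda$ with $|\ran f|\le\kappa^+$, there is a full $p\in T$ such that $p\subseteq f$ and $E$ separates $\dom p$.
\end{enumerate}
We use the notation $T_\delta$ for all $\delta<\lambda$. Note that $T_\delta=\emptyset$ if $\cf(\delta)>\kappa$.
\end{definition}

\begin{claim}\label{up}
If $\nu>\Lambda$ is regular and $\nu^{\kappa^+}=\nu$, \underline{then} there is a box on $\lambda=\nu^+$.
\end{claim}

\begin{proof}
First, there are a stationary $W\subseteq\lambda$ and increasing continuous cofinal maps $h_\gamma:\Lambda\to\gamma$, for $\gamma\in W$, such that:
\begin{enumerate}
\item[$\boxtimes$] if $\delta,\delta'$ are limit ordinals and $h_\gamma(\delta)=h_{\gamma'}(\delta')$, then $\delta=\delta'$ and $h_\gamma\rest\delta=h_{\gamma'}\rest\delta$.
\end{enumerate}
[Why? One of the sets in Fact \ref{quote}(4) has a stationary subset $W$ on which $\cf(\gamma)=\Lambda$ and $D_\gamma$ has a constant order type. Fix an increasing continuous cofinal map from $\Lambda$ to that order type, and compose it with the enumeration of $D_\gamma$.]

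For some $\zeta_0<\Lambda$, there are unboundedly many $\xi<\lambda$ for which $\{\gamma\in W:h_\gamma(\zeta_0)=\xi\}$ is stationary. Otherwise Fodor's lemma bounds each of the $\Lambda$ functions $\gamma\mapsto h_\gamma(\zeta)$ on a club, and so bounds almost all $\gamma\in W$. Replacing $h_\gamma(\zeta)$ by $h_\gamma(\zeta_0+\zeta)$ preserves $\boxtimes$, so assume $\zeta_0=0$.

There are $\lambda$ functions $k:\kappa^+\to\lambda$. Assign to them distinct ordinals $\xi_k>\sup\ran k$ such that $W_k=\{\gamma\in W:h_\gamma(0)=\xi_k\}$ is stationary.

For $\xi<\lambda$ fix an injection $\cd_\xi$ from the set of words $q$ with $|q|<\kappa$ and $\ell(q)\le\nu\cdot\xi$ into the ordinal interval $[\nu\cdot\xi,\nu\cdot\xi+\nu)$. Let $\gamma\in W_k$, and let $g$ be a function into $\kappa^+$ whose domain is a subset of $\Lambda$ of order type $\le\kappa$. Define a word $w(\gamma,g)$ by recursion on $\zeta\in\dom g$. If $q$ is the part already defined, append the pair
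\[
\bigl(\cd_{h_\gamma(\zeta)}(q),\ k(g(\zeta))\bigr).
\]
Let $T$ consist of all initial segments of the words $w(\gamma,g_\delta)$, for $\gamma\in\bigcup_kW_k$ and $\delta\in S$, where $S$ and $g_\delta$ come from Claim \ref{base}.

Clause (a) holds because each point of the domain codes the part of the word before it. For (b), a member of $T$ with $\cf(\ell(p))=\kappa$ is some $w(\gamma,g_\delta)$, and then $\ell(p)=\nu\cdot h_\gamma(\delta)$. By $\boxtimes$ this ordinal determines $\delta$ and $h_\gamma\rest\delta$. Hence it determines $k$ and the word.

For (c), we may assume that $\nu\cdot\xi=\xi$ for $\xi\in E$. Choose $k$ with $\ran f\subseteq\ran k$, and $\gamma\in W_k\cap\acc(E)$. By recursion choose $g:\Lambda\to\kappa^+$ so that
\[
k(g(\zeta))=f\bigl(\cd_{h_\gamma(\zeta)}(w(\gamma,g\rest C_\zeta))\bigr)\quad\text{whenever }|C_\zeta|<\kappa .
\]
Claim \ref{base} gives $\delta\in S$ such that $g_\delta\subseteq g$ and the club $h_\gamma^{-1}(E)$ separates $C_\delta$. By \ref{base}(a), the word $p=w(\gamma,g_\delta)$ is included in $f$. If $\zeta<\zeta'$ are in $C_\delta$, there is $\xi\in E$ with $h_\gamma(\zeta)<\xi\le h_\gamma(\zeta')$. Then $\xi=\nu\cdot\xi$ separates the two corresponding points of $\dom p$.
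\end{proof}

\section{Building the factor}\label{s2}

Fix $\nu$, $\lambda$ and $T$ as in Claim \ref{up}, and a II$_1$ factor $M_0$ with $|M_0|\le\nu$. Direct limits of II$_1$ factors are completed with respect to the trace, and are again II$_1$ factors.

\begin{claim}\label{build}
There are II$_1$ factors $M_\alpha$ $(\alpha\le\lambda)$ and $N_\alpha$ $(\alpha<\lambda)$, and symmetries $s_\alpha$ $(\alpha<\lambda)$ and $Y_p$ $(p\in T)$, such that:
\begin{enumerate}
\item[(a)] $\langle M_\alpha:\alpha\le\lambda\rangle$ is increasing and continuous, $M_\alpha\subseteq N_\alpha\subseteq M_{\alpha+1}$ and $|N_\alpha|\le\nu$, and all these factors are hyperfinite if $M_0$ is,
\item[(b)] $M_{\alpha+1}=\Mat_2(N_\alpha\bar\otimes N_\alpha)$, where $b\in N_\alpha$ is identified with $\operatorname{diag}(b\otimes1,1\otimes b)$; we put
\[
t_\alpha=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \iota_\alpha(b)=t_\alpha bt_\alpha ,
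\]
so that $\iota_\alpha(N_\alpha)$ commutes with $N_\alpha$,
\item[(c)] $s_\alpha\in M_\alpha$, and every symmetry of $M=M_\lambda$ is some $s_\alpha$,
\item[(d)] $Y_p\in N_{\ell(p)}$ and $Y_\emptyset=1$, and if $\alpha=\max\dom p$ then $Y_p=Y_{p\rest\alpha}\,\iota_\alpha(s_{p(\alpha)})$,
\item[(e)] for every $\alpha$, the element $Y_p[\alpha]=Y_{p\rest\alpha}Y_p$ commutes with $N_\alpha$,
\item[(f)] if $\dom p\cap\dom q\subseteq\alpha$, then $Y_p[\alpha]$ commutes with $Y_q[\alpha]$,
\item[(g)] $N_\gamma=M_\gamma$ unless $\gamma$ is a limit ordinal and $T_\gamma\ne\emptyset$,
\item[(h)] if $\gamma$ is a limit ordinal and $\alpha<\gamma$, then $L^2(N_\gamma)$ is the closed span of the spaces $L^2(M_\gamma)u$, for unitaries $u\in M_\alpha'\cap N_\gamma$,
\item[(i)] if $\gamma$ is a limit ordinal and $T_\gamma=\{p\}$, then $L^2(N_\gamma)$ is the closed span of the spaces $L^2(M_\gamma)Y_p^ju$, for $j\in\{0,1\}$ and unitaries $u\in M_\gamma'\cap N_\gamma$.
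\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the stage $\gamma$, defining $Y_p$ at stage $\ell(p)$. Clause (e) implies that $Y_{p\rest\alpha}$ commutes with $Y_p$, so $Y_p[\alpha]$ is a symmetry. The successor stages are dictated by (b), (d) and (g), and they preserve (e). Clause (c) is met by bookkeeping, since $M=\bigcup_{\alpha<\lambda}M_\alpha$ and $|M_\alpha|\le\nu$.

Let $\gamma<\lambda$ be a limit ordinal. By \ref{box}(2)(a), the domains of two distinct members of $T_\gamma$ have bounded intersection in $\gamma$. Consider the pairs $(F,\alpha)$ where $F\subseteq T_\gamma$ is finite, $\alpha<\gamma$, and $\dom p\cap\dom q\subseteq\alpha$ for distinct $p,q\in F$. They form a directed set under the coordinatewise order. Put
\[
N_{F,\alpha}=N_\alpha\otimes\bigotimes_{p\in F}\Mat_2 ,
\]
and let $x_{p,\alpha}$ and $z_p$ be anticommuting symmetries generating the $p$-th copy of $\Mat_2$. For $(F,\alpha)\le(F',\alpha')$, map $N_{F,\alpha}$ into $N_{F',\alpha'}$ by
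\[
b\mapsto b\quad(b\in N_\alpha),\qquad z_p\mapsto z_p,\qquad x_{p,\alpha}\mapsto Y_{p\rest\alpha'}[\alpha]\,x_{p,\alpha'} .
\]
By (e) and (f) at earlier stages, the symmetries $Y_{p\rest\alpha'}[\alpha]\in N_{\alpha'}$, for $p\in F$, commute with $N_\alpha$ and with each other. So this defines a unital normal embedding. The embeddings are compatible because
\[
Y_{p\rest\alpha'}[\alpha]\,Y_{p\rest\alpha''}[\alpha']=Y_{p\rest\alpha''}[\alpha]\qquad(\alpha\le\alpha'\le\alpha'').
\]
Let $N_\gamma$ be the direct limit. The pairs with $F=\emptyset$ give $M_\gamma\subseteq N_\gamma$.

For $p\in T_\gamma$ let $Y_p=Y_{p\rest\alpha}x_{p,\alpha}$. This symmetry does not depend on $\alpha<\gamma$, and $Y_p[\alpha]=x_{p,\alpha}$, so (e) holds. For (h), use the monomials in the $x_{p,\alpha'}$ and $z_p$ with $\alpha'\ge\alpha$. For (i), use $u\in\{1,z_p\}$.

We check (f) at an arbitrary stage $\gamma$. We may assume $\alpha<\ell(q)\le\ell(p)=\gamma$. If $\ell(q)=\gamma$, then $p\ne q$ and $\gamma$ is a limit ordinal. So the two elements lie in different tensor factors of $N_{\{p,q\},\alpha}$. If $\beta=\ell(q)<\gamma$, write $Y_p[\alpha]=Y_{p\rest\beta}[\alpha]\,Y_p[\beta]$. The first factor commutes with $Y_q[\alpha]\in N_\beta$ by induction, and the second does so by (e).

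Finally, $|T_\gamma|\le\nu^\kappa=\nu$ and $\nu^{\aleph_0}=\nu$, which gives the bound on sizes. Tensor products and direct limits preserve hyperfiniteness.
\end{proof}

From now on $M=M_\lambda$. The chain is strictly increasing and $\lambda$ is regular, so $M$ has density character $\lambda$.

\begin{observation}\label{obs}
1) On $M_\gamma$ we have $\Ad Y_p=\Ad Y_{p\rest\gamma}$. So if $\delta=\ell(p)$ is a limit ordinal, then $Y_p$ normalizes $M_\delta$.

2) If $\alpha\in\dom p$, $s=s_{p(\alpha)}$ and $b\in N_\alpha$, \underline{then}
\[
sbs=t_\alpha\,Y_p\,t_\alpha\,b\,t_\alpha\,Y_p\,t_\alpha .
\]

3) If $\cf(\delta)>\aleph_0$, then $L^2(M_\delta)=\bigcup_{\alpha<\delta}L^2(M_\alpha)$.
\end{observation}

\begin{proof}
Part (1) follows from \ref{build}(e), and part (3) from continuity of the chain. For (2), write $Y_p=Y_{p\rest\alpha}\,\iota_\alpha(s)\,Y_p[\alpha+1]$. The outer factors commute with $\iota_\alpha(N_\alpha)$, so $Y_p\iota_\alpha(b)Y_p=\iota_\alpha(sbs)$. Now conjugate by $t_\alpha$.
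\end{proof}

\section{Excluding infinite index}\label{s3}

In this section $\cM$ is any tracial von Neumann algebra which contains $M$ unitally.

\begin{claim}\label{seven}
Let $z\in M_0$ be a symmetry and let $c:M\to\omega$ be any function. \underline{Then} there is $m<\omega$ such that for every symmetry $r\in M$, the element $rzr$ is a product of seven symmetries $x\in M$ with $c(x)\le m$.
\end{claim}

\begin{proof}
Otherwise, for each $n$ let $r_n=s_{\xi_n}$ be a counterexample for $m=n$. If $\alpha\in\dom p$ for some $p\in T$, consider the set
\[
\{\beta\in\dom p\cap\alpha:c(t_\beta)=c(t_\alpha)\}.
\]
By \ref{box}(2)(a) it does not depend on $p$. Let $n(\alpha)$ be its size if this is finite, and let $n(\alpha)=0$ in all other cases. Put $f(\alpha)=\xi_{n(\alpha)}$, and take a full $p\in T$ with $p\subseteq f$.

As $\kappa$ is uncountable, $c(t_\alpha)$ takes some value $m_0$ infinitely often on $\dom p$. Let $\alpha_0<\alpha_1<\dots$ be the first $\omega$ places where it does. Then $n(\alpha_n)=n$, so by \ref{obs}(2),
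\[
r_nzr_n=t_{\alpha_n}Y_p\,t_{\alpha_n}z\,t_{\alpha_n}Y_p\,t_{\alpha_n}.
\]
For $n\ge\max\{m_0,c(Y_p),c(z)\}$ this contradicts the choice of $r_n$.
\end{proof}

\begin{claim}[Main claim]\label{uniform}
Assume
\begin{enumerate}
\item[(a)] $\cQ$ is a weakly dense unital $*$-subalgebra of $\cM$,
\item[(b)] $\cQ$ is the union of an increasing sequence of subsets $\cQ_k$, $k<\omega$,
\item[(c)] for every $k$ there is $l$ such that $x+y,\,xy\in\cQ_l$ for all $x,y\in\cQ_k$.
\end{enumerate}
\underline{Then} for every $\eps>0$ there is $k$ such that every contraction of $M$ is within $\eps$ of a member of $\cQ_k$ in $\|\cdot\|_2$.
\end{claim}

\begin{proof}
For a contraction $x\in M$, let $c(x)$ be the least $k$ such that some contraction in $\cQ_k$ is within $\eps/36$ of $x$. It exists by Kaplansky's density theorem. Put $c(x)=0$ for other $x$. Fix matrix units $e_{ij}$ of a unital copy of $\Mat_2$ in $M_0$. Let $L$ be its relative commutant in $M$, and let $z=e_{11}-e_{22}$. Take $m$ from Claim \ref{seven}, increased so that $c(e_{ij})\le m$ for all $i,j$.

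For a unitary $w\in L$, the symmetry $s=e_{12}w+e_{21}w^*$ anticommutes with $z$. Hence $r=(s+z)/\sqrt2$ is a symmetry and $s=rzr$. So $e_{ij}w=e_{i1}se_{2j}$ is a product of nine contractions on which $c\le m$.

A contraction $x\in M$ equals $\sum e_{ij}x_{ij}$ with contractions $x_{ij}\in L$. Since $L$ is finite, each $x_{ij}$ is the average of two unitaries. Thus $x$ is one half of a sum of eight products as above. Replace each of the nine factors in each product by its approximation from $\cQ_m$. This changes $x$ by at most $\frac12\cdot8\cdot9\cdot\eps/36=\eps$. By (b) and (c), the result lies in $\cQ_k$ for some $k$ which does not depend on $x$.
\end{proof}

The next claim is Popa's convexity argument, arranged to give symmetries.

\begin{claim}\label{escape}
Assume $P\subseteq\cM$ and $M\not\prec P$. Let $D\subseteq M$ be a matrix subalgebra, $X\subseteq\cM$ finite and $\eps>0$. \underline{Then} there is a symmetry $w\in D'\cap M$ of trace $0$ such that:
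\begin{enumerate}
\item[(a)] $\|E_P(aw)\|_2<\eps$ for $a\in X$,
\item[(b)] some matrix subalgebra of $M$ includes $D\cup\{w\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Take matrix units $e_{ij}$ of a unital copy of $\Mat_2$ in $D'\cap M$. Let $D^+$ be generated by them and $D$, and let $L=(D^+)'\cap M$. Put
\[
X'=\{1\}\cup\{(ae_{12})^*,(ae_{21})^*:a\in X\},\qquad g=\sum_{b\in X'}be_Pb^* .
\]
For a unitary $x\in L$ we have $\Tr(g\,xgx^*)=\sum_{b,b'\in X'}\|E_P(b^*xb')\|_2^2$. The infimum of these numbers is $0$.

[Why? Otherwise the element of least norm in the closed convex hull of the $xgx^*$, in $L^2(\Tr)$, is nonzero. It is positive and commutes with $L$. Its average over the unitary group of $D^+$ is nonzero and positive, and commutes with $M=D^+\otimes L$. A spectral projection of this average shows that $M\prec P$.]

Choose $x$ with $\Tr(g\,xgx^*)<\eps^2/4$, and let $w=e_{12}x+e_{21}x^*$. Then (a) holds. The symmetries $w$ and $e_{11}-e_{22}$ anticommute, so they generate a copy of $\Mat_2$ in $D'\cap M$. This gives (b).
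\end{proof}

\begin{claim}\label{commuting}
Assume
\begin{enumerate}
\item[(a)] $P\subseteq\cM$, and $\mathcal G$ is a group of unitaries which generates $\cM$,
\item[(b)] the projections $e_u=ue_Pu^*$, for $u\in\mathcal G$, commute with each other.
\end{enumerate}
\underline{Then} $M\prec P$.
\end{claim}

\begin{proof}
Let $\cQ_k$ consist of the finite sums $\sum c_iu_i$ with $u_i\in\mathcal G$ and $\sum|c_i|\le k$. Apply Claim \ref{uniform} with $\eps=1/2$. If $v$ is unitary and $\|v-x\|_2\le1/2$, then $|\tau(x^*v)|\ge1/2$. So we get $k\ge1$ such that:
\begin{enumerate}
\item[$\boxtimes$] for every unitary $v\in M$ there is $u\in\mathcal G$ with $|\tau(u^*v)|\ge1/(2k)$.
\end{enumerate}

Suppose $M\not\prec P$, and fix $n\ge1$ and $\eps>0$. Take pairwise anticommuting symmetries $v^0_1,\dots,v^0_n$ in a matrix subalgebra $D_0\subseteq M$. By induction on $i\le n$ we choose matrix subalgebras $D_i\supseteq D_{i-1}$, symmetries $w_i\in D_{i-1}'\cap D_i$, and finite sets $F_i\subseteq\mathcal G$ with $F_i\supseteq F_{i-1}$ and $F_0=\emptyset$. Writing $v_i=v_i^0w_i$ and $g_i=\bigvee_{u\in F_i}e_u$, we demand
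\[
\|g_{i-1}\hat v_i\|<\eps,\qquad\|(1-g_i)\hat v_i\|<\eps .
\]
By (b) we have $\|g_{i-1}\hat v_i\|^2\le\sum_{u\in F_{i-1}}\|E_P(u^*v_i^0w_i)\|_2^2$. So Claim \ref{escape} provides $w_i$ and $D_i$. Then $F_i$ exists because $\mathcal G$ spans a dense subspace of $L^2(\cM)$.

The $v_i$ are pairwise anticommuting symmetries, so $v=n^{-1/2}\sum v_i$ is a symmetry. The projections $d_i=g_i-g_{i-1}$ are pairwise orthogonal and commute with every $e_u$. Also $\|\hat v_i-d_i\hat v_i\|<2\eps$. For $u\in\mathcal G$,
\[
\Bigl\|\sum_ie_ud_i\hat v_i\Bigr\|^2=\sum_i\Tr(e_ud_i\,v_ie_Pv_i)\le\sum_i\Tr(e_ud_i)\le\Tr(e_u)=1 .
\]
Hence $|\tau(u^*v)|\le\|e_u\hat v\|\le n^{-1/2}+2\eps n^{1/2}$ for all $u\in\mathcal G$. Taking $n$ large and then $\eps$ small contradicts $\boxtimes$.
\end{proof}

\begin{conclusion}\label{crossed}
1) If $\cM=B\rtimes_{\sigma,c}G$, then $M\prec B$. If in addition $\cM=M$, then $G$ is finite.

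2) If $P\subseteq\cM$ is regular and $P'\cap\cM\subseteq P$, then $M\prec P$.

3) $\cM$ is not a twisted group von Neumann algebra, and has no Cartan subalgebra.
\end{conclusion}

\begin{proof}
1) Let $u_g$, $g\in G$, be the canonical unitaries, and let $\mathcal G$ consist of the $u_gb$ with $b\in B$ unitary. The projections $u_ge_Bu_g^*$ are pairwise orthogonal with sum $1$, so Claim \ref{commuting} applies. If $\cM=M$ and $d$ witnesses $M\prec B$, then
\[
\Tr(d)=\sum_{g\in G}\Tr(d\,u_ge_Bu_g^*)=\sum_{g\in G}\Tr(de_B).
\]
As $0<\Tr(d)<\infty$, the group is finite.

2) Let $\mathcal G$ be the normalizer of $P$. For $u\in\mathcal G$, the element $u^*E_P(u)$ commutes with $P$, so it lies in $P$. Thus $E_P(uP)\subseteq uP$. So $e_P$ leaves the range of $e_u$ invariant, and commutes with $e_u$. Conjugating by $\mathcal G$ gives \ref{commuting}(b).

3) In either case, (1) or (2) gives $M\prec P$ with $P$ abelian. Let $d$ be a witness. Then $d\langle\cM,e_P\rangle d$ is finite of type I, so it has a unital finite dimensional representation. But it contains the unital copy $Md$ of $M$, which has no such representation.
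\end{proof}

\begin{claim}\label{diffuse}
If $P\subseteq M$ is diffuse and quasi-regular, \underline{then} $M\prec P$, where $\cM=M$.
\end{claim}

\begin{proof}
Let $\cQ_k$ be the set of $x\in\QN(P)$ such that $Px\subseteq x_1P+\dots+x_kP$ for some $x_i\in M$. A sum of two members of $\cQ_k$ lies in $\cQ_{2k}$, and a product lies in $\cQ_{k^2}$. For $x\in\cQ_k$, the projection onto the closed span of $PxP$ belongs to $P'\cap\langle M,e_P\rangle$ and has trace $\le k$. So Claim \ref{uniform} gives $k$ such that:
\begin{enumerate}
\item[$\boxtimes$] for every unitary $v\in M$ there is a projection $d\in P'\cap\langle M,e_P\rangle$ with $\Tr(d)\le k$ and $\|d\hat v\|^2\ge1/2$.
\end{enumerate}

Suppose $M\not\prec P$, and fix $n\ge1$ and $\eps>0$. Apply Claim \ref{escape} $n$ times, each time with $D$ containing the symmetries already chosen. We get commuting symmetries $w_1,\dots,w_n$ such that for every nonempty $I\subseteq\{1,\dots,n\}$, the product $w_I=\prod_{i\in I}w_i$ has trace $0$ and $\|E_P(w_I)\|_2<\eps$.

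As $P$ is diffuse, it contains commuting symmetries $a_1,\dots,a_n$ whose nonempty products $a_I$ have trace $0$. Each of the two families generates an algebra with $2^n$ minimal projections of equal trace. Since $M$ is a factor, some unitary $v\in M$ satisfies $v^*a_iv=w_i$ for all $i$. Put
\[
g=2^{-n}\sum_Ia_Ive_Pv^*a_I .
\]
Then $\Tr(g^2)=4^{-n}\sum_{I,I'}\|E_P(w_{I\triangle I'})\|_2^2\le2^{-n}+\eps^2$. The projection $d$ from $\boxtimes$ commutes with each $a_I$, so
\[
\tfrac12\le\Tr(d\,ve_Pv^*)=\Tr(dg)\le\sqrt{k(2^{-n}+\eps^2)} .
\]
This is false for large $n$ and small $\eps$.
\end{proof}

\section{Excluding finite index}\label{s4}

We have not yet used clause (b) of Definition \ref{box}(2), or the club in clause (c). Both are needed now. Fix $n\ge1$ and write $\widetilde L=\Mat_n(L)$, with $L\subseteq\widetilde L$ diagonally and with normalized trace $\tau$.

\begin{claim}\label{descend}
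Assume
\begin{enumerate}
\item[(a)] $\delta<\lambda$ and $\cf(\delta)\ge\kappa$; let $\psi=\Ad Y_p$ if $T_\delta=\{p\}$, and let $\psi$ be the identity if $T_\delta=\emptyset$,
\item[(b)] $K$ is a von Neumann algebra containing a II$_1$ factor unitally, and $\sigma_1,\sigma_2:K\to\tM_\delta$ are $*$-homomorphisms, not necessarily unital,
\item[(c)] $0\ne\xi\in\sigma_1(1)L^2(\tM)$, and $\sigma_1(b)\xi=\xi\sigma_2(b)$ for all $b\in K$.
\end{enumerate}
\underline{Then} there are $j\in\{0,1\}$ and $0\ne\eta\in\sigma_1(1)L^2(\tM_\delta)$ such that $\sigma_1(b)\eta=\eta\,\psi^j(\sigma_2(b))$ for all $b\in K$.
\end{claim}

\begin{proof}
Call a vector as in (c) a \emph{solution}. The orthogonal projection of a solution to a closed $\tM_\delta$-subbimodule is a solution or is zero. So if a closed span of subbimodules contains a solution, one of them does. Let $L$ be the first member of the chain
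\[
M_\delta\subseteq N_\delta\subseteq M_{\delta+1}\subseteq N_{\delta+1}\subseteq\dots\subseteq M_\lambda
\]
such that $L^2(\widetilde L)$ contains a solution. By continuity, $L$ is not $M_\gamma$ for a limit $\gamma>\delta$.

Nor is $L$ equal to $N_\gamma$ with $\gamma>\delta$. Indeed, by \ref{build}(g),(h), the space $L^2(\widetilde N_\gamma)$ is spanned by $\tM_\delta$-subbimodules isomorphic to $L^2(\tM_\gamma)$.

Suppose $L=M_{\gamma+1}$ with $\gamma\ge\delta$. The four corners of $\Mat_2(N_\gamma\bar\otimes N_\gamma)$ split $L^2(\widetilde L)$ into four subbimodules. The diagonal ones are direct sums of copies of $L^2(\widetilde N_\gamma)$, so they contain no solution. An off-diagonal one has the form $H_1\otimes H_2$, with the left action on $H_1$ and the right action on $H_2$. A solution there is a Hilbert--Schmidt operator $\Xi:\overline H_2\to H_1$ such that $\Xi\Xi^*$ commutes with $\sigma_1(K)$ and $\sigma_1(1)\Xi=\Xi$. An eigenspace of $\Xi\Xi^*$ for a nonzero eigenvalue then gives a unital finite dimensional representation of $K$. This contradicts (b).

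So $L$ is $M_\delta$ or $N_\delta$. In the first case take $j=0$. In the second case \ref{build}(i) gives a solution $\eta Y_p^ju$ with $\eta\in L^2(\tM_\delta)$ and $u$ commuting with $M_\delta$. This $\eta$ is as required.
\end{proof}

\begin{notation}\label{hom}
In Claims \ref{ladder}--\ref{global}, $\pi:M\to\tM$ is a nonzero normal $*$-homomorphism and $e=\pi(1)$. Let $E$ be the set of limit ordinals $\gamma<\lambda$ such that for each $\alpha<\gamma$ there is $\alpha'<\gamma$ satisfying:
\begin{enumerate}
\item[(a)] $\pi(M_\alpha)\subseteq\tM_{\alpha'}$,
\item[(b)] every vector of $L^2(\tM_\alpha)$ which commutes with $\pi(M_{\alpha'})$ commutes with $\pi(M)$.
\end{enumerate}
Since $|L^2(\tM_\alpha)|\le\nu$, the set $E$ is a club. For $\gamma\in E$ we have $\pi(M_\gamma)\subseteq\tM_\gamma$.

Call a symmetry $s$ \emph{good} if $0<\tau(s)<1$. The good symmetries are the elements $1-2d$ with $d$ a nonzero projection of trace $<1/2$. So every element of a II$_1$ factor lies in a subalgebra generated by countably many good symmetries of that factor.
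\end{notation}

\begin{claim}\label{ladder}
Assume $p\in T$ is full and $E$ separates $\dom p$. \underline{Then} for every sufficiently large $\alpha\in\dom p$ which has an immediate predecessor in $\dom p$: if $y=\iota_\alpha(s_{p(\alpha)})$ is good, then $\pi(y)=ey$.
\end{claim}

\begin{proof}
Let $\delta=\ell(p)$ and $\psi=\Ad Y_p$. Then $\delta\in E$ and $T_\delta=\{p\}$. Consider the nonzero $\eta\in eL^2(\tM_\delta)$ such that for some $j\in\{0,1\}$:
\begin{enumerate}
\item[$\boxtimes_1$] $\pi(\psi(b))\eta=\eta\,\psi^j(\pi(b))$ for all $b\in M_\delta$.
\end{enumerate}
The left support of such an $\eta$ lies in $\tM_\delta$ and commutes with $\pi(M_\delta)$. The supremum $d$ of these supports is $e$.

[Why? Otherwise apply Claim \ref{descend} with $K=M_\delta$, $\sigma_1=(e-d)\,\pi\circ\psi$, $\sigma_2=\pi$ and $\xi=(e-d)\pi(Y_p)$. This gives an $\eta$ as above whose left support is below $e-d$.]

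The trace is finite, so a countable set $\mathscr J$ of such vectors already has left supports with supremum $e$. By \ref{obs}(3), $\mathscr J\subseteq L^2(\tM_{\gamma_0})$ for some $\gamma_0<\delta$.

Let $\alpha^-<\alpha<\alpha^+$ be consecutive points of $\dom p$ above $\gamma_0$, and suppose that $y=\iota_\alpha(s_{p(\alpha)})$ is good. Choose $\gamma,\gamma'\in E$ with
\[
\alpha^-<\gamma\le\alpha<\gamma'\le\alpha^+ .
\]
Put $Y=Y_{p\rest\gamma}\in M_{\alpha^-+1}$ and $Y'=Y_{p\rest\gamma'}=Yy=yY\in M_{\alpha+1}$. For $\eta\in\mathscr J$, with its $j$, let
\[
\zeta=\pi(Y)\,\eta\,Y^j,\qquad\zeta'=\pi(Y')\,\eta\,(Y')^j .
\]
On $\tM_\gamma$ we have $\psi=\Ad Y$. So $\boxtimes_1$ implies that $\zeta$ commutes with $\pi(M_\gamma)$. By \ref{hom}(a), $\zeta\in L^2(\tM_\beta)$ for some $\beta<\gamma$. Hence $\zeta$ commutes with $\pi(M)$, by \ref{hom}(b). The same holds for $\zeta'$, using $\gamma'$. Since $y$ commutes with $\tM_\gamma$, we have $\zeta'=\pi(y)y^j\zeta$. Therefore:
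\begin{enumerate}
\item[$\boxtimes_2$] $[\pi(b),\pi(y)y^j]\,\zeta=0$ for all $b\in M$.
\end{enumerate}

The set $\{a\in M:\pi(a)\zeta=0\}$ is a proper two-sided ideal, so it is zero. If $j=0$, then $\boxtimes_2$ would make $y$ central, which is impossible for a good symmetry. So $j=1$ for every $\eta\in\mathscr J$.

The vectors $\zeta$ and $\eta$ have the same left support, because that of $\eta$ commutes with $\pi(Y)$. These supports have supremum $e$, and $y$ commutes with $e\in\tM_\gamma$. So by $\boxtimes_2$, the element $q=\pi(y)y$ is a unitary of $e\tM e$ which commutes with $\pi(M)$.

Now $ey=\pi(y)q$. Since $y$ commutes with the factor $\tM_\gamma$, we have $\tau(ey)=\tau(e)\tau(y)$. Since $b\mapsto\tau(\pi(b)q)$ is a normal tracial functional on $M$, we have $\tau(\pi(y)q)=\tau(y)\tau(q)$. As $\tau(y)\ne0$, this gives $\tau(q)=\tau(e)$. Hence $q=e$ and $\pi(y)=ey$.
\end{proof}

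\begin{claim}\label{local}
If $K\subseteq M$ is generated by a set $X$ of at most $\kappa^+$ good symmetries, \underline{then} there is a nonzero $\xi\in\tM$ with $\pi(b)\xi=\xi b$ for all $b\in K$.
\end{claim}

\begin{proof}
Take $\alpha_0\in E$ with $X\subseteq M_{\alpha_0}$. There is $\alpha\ge\alpha_0$ such that $\pi(\iota_\alpha(s))=e\,\iota_\alpha(s)$ for all $s\in X$.

[Why? Fix one index in the list $\langle s_\beta:\beta<\lambda\rangle$ for each member of $X$. If the statement fails, let $f(\alpha)$ be the index of a counterexample at $\alpha$ for $\alpha\ge\alpha_0$, and let $f(\alpha)=0$ for $\alpha<\alpha_0$. By \ref{box}(2)(c), some full $p\in T$ is included in $f$ and has domain separated by $E\setminus\alpha_0$. This contradicts Claim \ref{ladder}.]

Let $t=t_\alpha$. The projection $e$ commutes with $tKt$, so $\pi(tbt)=e\,tbt$ for all $b\in K$. Then $\xi=\pi(t)t$ is nonzero, and $\pi(b)\xi=\pi(t)\pi(tbt)t=\xi b$.
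\end{proof}

\begin{claim}\label{global}
There is a nonzero $\xi\in L^2(\tM)$ with $\pi(b)\xi=\xi b$ for all $b\in M$.
\end{claim}

\begin{proof}
For each $\alpha<\lambda$, the vectors $\xi\in L^2(\tM_\alpha)$ with $\pi(t_\alpha)\xi=\xi t_\alpha$ form a finite dimensional space.

[Why? Let $a$ be the conditional expectation of $\pi(t_\alpha)$ onto $\tM_{\alpha+1}$. Then $a\xi=\xi t_\alpha$. Write $\xi=(\xi_{kl})_{k,l\le n}$, and let $a_{km}\in N_\alpha\bar\otimes N_\alpha$ be the upper right corner of the $(k,m)$ entry of $a$. Comparing upper right corners gives
\[
\xi_{kl}\otimes1=\sum_ma_{km}(1\otimes\xi_{ml}).
\]
Apply $\mathrm{id}\otimes\tau$. Each map $\eta\mapsto(\mathrm{id}\otimes\tau)(a_{km}(1\otimes\eta))$ is a Hilbert--Schmidt operator on $L^2(N_\alpha)$. So all these $\xi$ are fixed vectors of one compact operator.]

Suppose the claim fails. Then for each $\alpha$ there is a finite set $X_\alpha\subseteq M$ such that no nonzero $\xi\in L^2(\tM_\alpha)$ satisfies $\pi(b)\xi=\xi b$ for all $b\in X_\alpha$. Choose increasing $\gamma_i\in E$, for $i<\kappa^+$, with $X_{\gamma_i}\subseteq M_{\gamma_{i+1}}$. Let $\delta=\sup_i\gamma_i$. Then $\delta\in E$ and $T_\delta=\emptyset$.

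Take $K\subseteq M_\delta$ generated by at most $\kappa^+$ good symmetries, and containing a separable II$_1$ subfactor and all the $X_{\gamma_i}$. By Claims \ref{local} and \ref{descend}, some nonzero $\eta\in L^2(\tM_\delta)$ satisfies $\pi(b)\eta=\eta b$ for all $b\in K$. By \ref{obs}(3), $\eta\in L^2(\tM_{\gamma_i})$ for some $i$. This contradicts the choice of $X_{\gamma_i}$.
\end{proof}

\begin{claim}\label{bimod}
Every Hilbert $M$-bimodule of finite dimension as a right module is a finite direct sum of copies of $L^2(M)$.
\end{claim}

\begin{proof}
A nonzero such bimodule has the form $\pi(1)(\mathbb C^n\otimes L^2(M))$, where the left action is given by some $\pi$ as in \ref{hom}. A nonzero column of the $\xi$ from Claim \ref{global} is a central vector. As $M$ is a factor, this vector generates a copy of $L^2(M)$. The orthogonal complement is a bimodule whose dimension is smaller by $1$. Repeat until nothing is left.
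\end{proof}

\begin{conclusion}\label{classify}
Let $P\subseteq M$ be quasi-regular and let $Q=P'\cap M$.

1) Either $P$ is atomic, or $Q$ is atomic and $P=Q'\cap M$.

2) If $P$ is regular, then ``atomic'' can be replaced by ``finite dimensional'' in both places.
\end{conclusion}

\begin{proof}
1) \underline{Case 1}: $P$ has a minimal projection.

Let $z_0$ be its central support in $P$, so $Pz_0$ is finite dimensional. Let $z$ be the central projection of $P$ such that $Pz$ is atomic and $P(1-z)$ is diffuse. For $x\in\QN(P)$, the space $Pxz_0$ lies in a finite sum $\sum x_iPz_0$, so it is finite dimensional. A diffuse algebra has no nonzero finite dimensional normal module, so $(1-z)xz_0=0$. By density $(1-z)Mz_0=0$. Since $M$ is a factor, $z=1$.

\underline{Case 2}: $P$ is diffuse.

Let $F=M'\cap\langle M,e_P\rangle=JQJ$. By Claim \ref{diffuse} and \ref{basic}, there is a nonzero $M$-$P$-subbimodule $H_0\subseteq L^2(M)$ which is finitely generated as a right $P$-module. For $x\in\QN(P)$, the closed span of $H_0xP$ is again a finitely generated $M$-$P$-subbimodule. Together these span a nonzero $M$-$M$-subbimodule, hence all of $L^2(M)$. So the projections of finite trace in $F$ increase to $1$.

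Let $H=L^2(\langle M,e_P\rangle,\Tr)$. Its $M$-central vectors form the subspace $L^2(F,\Tr)$. For a projection $d\in F$ of finite trace,
\[
dH\cong dL^2(M)\otimes_PL^2(M)
\]
is an $M$-bimodule of right dimension $\Tr(d)$. By Claim \ref{bimod}, it is generated by its central vectors, and these form a finite dimensional space. In particular $dFd$ is finite dimensional. So $F$ is atomic, and hence so is $Q$.

It also follows that $H$ is the closed span of $M\cdot L^2(F,\Tr)$. Thus $e_P\in L^2(M\vee F,\Tr)$, and so $\langle M,e_P\rangle=M\vee F$. Taking commutants and conjugating by $J$ gives $P=M\cap Q'$.

2) The normalizer of $P$ normalizes $Q$, so $Q$ is regular too. It remains to see that an atomic regular subalgebra is finite dimensional. Fix one of its minimal central projections, and add up all those with the same trace. The sum is finite and commutes with the normalizer, so it equals $1$. Each of the corresponding summands of the subalgebra is a finite factor of type I, that is, a matrix algebra.
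\end{proof}

\begin{question}
What is the least density character of a hyperfinite II$_1$ factor satisfying clauses (a)--(c) of Theorem \ref{main}? Is there one of density character $\aleph_1$ in ZFC?
\end{question}

\section{Glossary}

\S0 \underline{Introduction}:
\begin{itemize}
\item Theorem \ref{main}: Only the unavoidable decompositions occur.
\item Theorem \ref{main2}: No embeddings into group algebras or algebras with a Cartan subalgebra.
\end{itemize}

\S1 \underline{Super black box}:
\begin{itemize}
\item Notation \ref{cards}: The cardinals $\mu,\Lambda,\kappa$, and separation.
\item Claim \ref{base}: Guessing on $\cf(2^\mu)$.
\item Definition \ref{box}, Claim \ref{up}: Words and boxes, and existence of a box.
\end{itemize}

\S2 \underline{Building the factor}:
\begin{itemize}
\item Claim \ref{build}: The chain, the copies $\iota_\alpha$ and the products $Y_p$.
\end{itemize}

\S3 \underline{Excluding infinite index}:
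\begin{itemize}
\item Claims \ref{seven}, \ref{uniform}: Words of length seven, and uniform approximation.
\item Claim \ref{commuting}, Conclusion \ref{crossed}: Crossed products and Cartan subalgebras.
\item Claim \ref{diffuse}: Diffuse quasi-regular subalgebras.
\end{itemize}

\S4 \underline{Excluding finite index}:
\begin{itemize}
\item Claims \ref{descend}--\ref{global}: From one ladder to a global intertwiner.
\item Claim \ref{bimod}, Conclusion \ref{classify}: Bimodules, and the classification.
\end{itemize}

\end{document}
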